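\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bn}{{\mathbf n}}

\begin{document}

\title[Non-spectrality via angle sums]{Non-spectrality of closed curves and unions of line segments via angle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 42C30}
\keywords{Spectrality, tight frames, polygons, piecewise smooth curves}

\begin{abstract}
Kolountzakis and Lai proved that a closed polygonal line in the plane has no tight frame of exponentials, and that neither do three segments leaving one point in distinct directions. We give a short proof that uses only Parseval's identity, Fourier inversion and the angle sum of a polygon. The same idea applies to closed piecewise $C^2$ planar curves, with no hypothesis on curvature or transversality. This contains their theorem on positively curved curves and confirms, in the plane, their conjecture on closed curves.
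\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\mu$ be a finite positive measure of compact support in $\RR^2$ and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. We call $\mu$ {\bf spectral} if $L^2(\mu)$ has an orthogonal basis of such exponentials. More generally, $\mu$ is {\bf tight-frame spectral} if for some countable $\Lambda\subset\RR^2$, its {\bf tight-frame spectrum}, and some $A>0$,
\begin{equation}\label{eq-tight}
\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2=A\|f\|^2\qquad\text{for all } f\in L^2(\mu).
\end{equation}
Spectrality goes back to Fuglede \cite{Fug} for domains and to Jorgensen and Pedersen \cite{JP} for singular continuous measures. Our subject is the arc-length measure $\sigma_K$ of a finite union of curves $K$. We call $K$ (tight-frame) spectral when $\sigma_K$ is.

Answering a question of Lev \cite{Lev}, Iosevich, Lai, Liu and Wyman \cite{ILLW} showed that the circle has no Fourier frame. They also showed that the boundary of a polygon has one. Lai, Liu and Prince \cite{LLP} proved that the L-shape is spectral and the T-shape is not. Pairs of segments were studied further in \cite{ALZ,KW,Lu,KSW,Wu}; in particular Lu \cite{Lu} showed that the ``plus space'' is not spectral. Polygons were settled by the following theorem, the main result of Kolountzakis and Lai \cite{KL}. As in their paper, the segments lie in the plane.

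\begin{theorem}[{\cite[Theorem 1]{KL}}]\label{theorem1}
A finite union $K$ of line segments is not tight-frame spectral if
\begin{enumerate}
\item $K$ is a closed curve, possibly self-intersecting, or
\item $K$ contains three segments leaving one point in distinct directions, two of which may be opposite.
\end{enumerate}
\end{theorem}

Closed curves are understood not to {\bf double back}: in the arc-length parametrization there is no $t$ with $\gamma(t+h)=\gamma(t-h)$ for all small $h$. In \cite[\S4.2]{KL} this is ensured by taking successive sides to be non-parallel. Some such convention is needed, since a single segment is spectral and can be traversed back and forth.

The aim of this paper is a short and elementary proof of Theorem \ref{theorem1}. With one more page the method also gives the following.

\begin{theorem}\label{theorem2}
No closed piecewise $C^2$ curve in the plane is tight-frame spectral.
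\end{theorem}

Corners, cusps, flat pieces and tangential self-intersections are all allowed (see Section \ref{s:curves} for the definition). Theorem \ref{theorem2} proves the planar case of \cite[Conjecture 2]{KL}. It contains \cite[Theorem 2]{KL}, which concerns smooth curves of positive curvature with finitely many self-intersections, all transverse. Under curvature hypotheses more is known: there is no Fourier frame at all on smooth closed curves of non-vanishing curvature (Chen and Liu \cite{CL}), or on smooth closed convex curves of finite type (Fan and Liu \cite{FL}). By \cite{ILLW}, this stronger conclusion fails for polygons.

We prove both theorems directly in the following form. It covers larger unions of curves, as in \cite[Corollary 1]{KL}. It also allows any positive weights on the segments, such as the equal masses used in \cite[\S4]{KL}.

\begin{corollary}\label{corollary1}
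Let $K$ be as in Theorem \ref{theorem1} or \ref{theorem2}. If $\mu\ge c\,\sigma_K$ for some $c>0$, then $\mu$ is not tight-frame spectral.
\end{corollary}

\subsection{Idea of the proof and tilings at level zero.}
Write $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$ and $\wt\mu(E)=\mu(-E)$. The proof in \cite{KL} starts from the tiling equation $\delta_\Lambda*|\ft\mu|^2=A$ and shows that the distribution $\ft{\delta_\Lambda}$ vanishes on a punctured disk about $0$. Results on Beurling density then give a contradiction. The main obstacle is that each segment, paired with itself, gives $\mu*\wt\mu$ a singular part on a line through $0$. These lines are removed using the structure theorem for distributions supported on a line and a density bound for the projections of $\Lambda$.

We never pair a segment with itself. Functions living on two non-parallel sides $I,J$ are orthogonal, so the polarized form of \eqref{eq-tight} gives an absolutely convergent tiling at level zero,
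$$
\delta_\Lambda*\ft{\one_{J-I}}=0,
$$
where $J-I=\{x-y:x\in J,\ y\in I\}$ is a parallelogram. For the boundary of the unit square, four of these parallelograms tile $Q=[-1,1]^2$, so $\delta_\Lambda*\ft{\one_Q}=0$. Convolving with $\ft\phi$, for a smooth $\phi$ supported in $Q$, gives $\delta_\Lambda*\ft\phi=0$. This is absurd if $\phi\ne0$ and $\ft\phi\ge0$. For a general polygon we add the parallelograms with signs, according to whether the curve turns left or right. The number of times they cover a small disk about $0$ is then an angle sum.

Three ingredients come from \cite{KL}: that adjacent sides produce parallelograms with a vertex at $0$, the smoothing of a tiling equation by a test function, and the final appeal to the positivity of $\delta_\Lambda$. What we add is to isolate the cross terms and to sum them with signs. This makes distributions, densities and covering lemmas unnecessary.

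Section \ref{s:tool} contains the one analytic lemma. Theorem \ref{theorem1} is proved in Section \ref{s:line} and, independently, Theorem \ref{theorem2} in Section \ref{s:curves}. Section \ref{s:problems} lists two questions.

\section{Preliminaries}\label{s:tool}

In Sections \ref{s:tool}--\ref{s:curves} we assume that $\Lambda$ is a tight-frame spectrum of a measure $\mu\ge c\,\sigma_K$, where $c>0$. Every translate of $\Lambda$ also satisfies \eqref{eq-tight}, so we take $0\in\Lambda$.

Given $\varepsilon>0$, to be chosen later, let $\phi=\eta*\eta$, where $\eta\ge0$ is a non-zero even smooth function supported in $B(0,\varepsilon/2)$. Then $\phi_\lambda:=\phi\, e_{-\lambda}$ is supported in $B(0,\varepsilon)$, and
\begin{equation}\label{eq-positive}
\int_{\RR^2}\phi_\lambda=\ft\phi(\lambda)=\ft\eta(\lambda)^2\ge0,\qquad \ft\phi(0)>0 .
\end{equation}

\begin{lemma}\label{lemma-cross}
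Let $f,g:\RR^2\to[-1,1]$ be Borel functions with $fg=0$ $\sigma_K$-almost everywhere, and put
$$
b(\lambda)=\iint\phi_\lambda(x-y)f(x)g(y)\,d\sigma_K(x)\,d\sigma_K(y).
$$
Then $\sum_{\lambda\in\Lambda}|b(\lambda)|\le C$ with $C$ independent of $f$ and $g$, and $\sum_{\lambda\in\Lambda}b(\lambda)=0$.
\end{lemma}

\begin{proof}
Write $d\sigma_K=w\,d\mu$ with $0\le w\le1/c$. Fourier inversion, $\phi=\int\ft\phi(\xi)e_\xi\,d\xi$, gives
$$
b(\lambda)=\int\ft\phi(\xi)\,a_\lambda(\xi)\,d\xi,\qquad
a_\lambda(\xi)=\ip{fwe_\xi}{e_\lambda}\,\overline{\ip{gwe_\xi}{e_\lambda}},
$$
with inner products in $L^2(\mu)$. Applying to \eqref{eq-tight} the Cauchy--Schwarz inequality and polarization respectively, we get for every $\xi$
$$
\sum_{\lambda\in\Lambda}|a_\lambda(\xi)|\le A\|w\|^2,\qquad
\sum_{\lambda\in\Lambda}a_\lambda(\xi)=A\ip{fwe_\xi}{gwe_\xi}=0 .
$$
Since $\ft\phi$ is integrable, Fubini's theorem gives both claims.
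\end{proof}

\section{Non-spectrality of unions of line segments}\label{s:line}

\subsection{Chains of corners.}
Let $\bv_\theta=(\cos\theta,\sin\theta)$. An ordered pair of segments $(I,J)$ is a {\bf corner of angle} $\alpha\in(0,2\pi)$ if $I$ and $J$ leave a common endpoint in directions $\bv_\theta$ and $\bv_{\theta+\alpha}$ respectively, for some $\theta$.

\begin{lemma}\label{lemma-angles}
Let $I_0,\dots,I_n\subset K$ be segments such that each $(I_{j-1},I_j)$ is a corner, of angle $\alpha_j$, and $I_n$ is equal or parallel to $I_0$. Then
$$
\alpha_1+\dots+\alpha_n=n\pi .
$$
\end{lemma}

\begin{proof}
If $\alpha_j\neq\pi$, then $I_j-I_{j-1}$ is a parallelogram with a vertex at $0$. Choose $\varepsilon$ so small that, inside $B(0,\varepsilon)$, each of these parallelograms coincides with the sector $S_j$ spanned by its two sides at $0$. Define
$$
P_\lambda(\beta)=\int_{-\infty}^{\infty}\phi_\lambda(r\bv_\beta)\,|r|\,dr .
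$$
This function has period $\pi$, and $\int_0^\pi P_\lambda=\ft\phi(\lambda)$ by polar coordinates.

Consider the $j$-th corner, with directions $\bv_\theta$ and $\bv_{\theta+\alpha_j}$, and suppose $\alpha_j\ne\pi$. If $x\in I_j$ and $y\in I_{j-1}$ are at distances $t$ and $s$ from the common endpoint, then $x-y=t\bv_{\theta+\alpha_j}+s\bv_{\theta+\pi}$. So $S_j$ is the sector between the angles $\theta+\pi$ and $\theta+\alpha_j$. Taking $f=\one_{I_j}$ and $g=\one_{I_{j-1}}$ in Lemma \ref{lemma-cross}, a linear change of variables gives
$$
b(\lambda)=\frac{1}{|\sin\alpha_j|}\int_{S_j}\phi_\lambda .
$$
Exchanging $f$ and $g$ replaces $S_j$ by $-S_j$. Adding the two conclusions of Lemma \ref{lemma-cross} and passing to polar coordinates, we obtain
\begin{equation}\label{eq-corner}
\sum_{\lambda\in\Lambda}\int_{\theta+\pi}^{\theta+\alpha_j}P_\lambda(\beta)\,d\beta=0,
\end{equation}
where the integral is oriented and the sum converges absolutely. For $\alpha_j=\pi$, \eqref{eq-corner} is trivial.

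Now pick $\theta_0$ with $\bv_{\theta_0}$ parallel to $I_0$ and set $\theta_j=\theta_{j-1}+\alpha_j-\pi$. Then $\bv_{\theta_j}$ is parallel to $I_j$ for every $j$, so $\theta_n-\theta_0=k\pi$ for an integer $k$. By periodicity, the integral in \eqref{eq-corner} equals $\int_{\theta_{j-1}}^{\theta_j}P_\lambda$. Summing over $j$,
$$
0=\sum_{\lambda\in\Lambda}\int_{\theta_0}^{\theta_0+k\pi}P_\lambda(\beta)\,d\beta=\sum_{\lambda\in\Lambda}k\,\ft\phi(\lambda).
$$
By \eqref{eq-positive}, $k=0$. That is, $\sum_j(\alpha_j-\pi)=0$.
\end{proof}

\subsection{Polygons.}

\begin{proof}[Proof of Theorem \ref{theorem1}(1)]
Subdivide the segments at all endpoints and crossings, and follow the curve until a vertex is repeated for the first time. Since the curve does not double back, the part between the two visits is a simple polygon contained in $K$. List its sides clockwise as $I_1,\dots,I_n$ and put $I_0=I_n$. The $\alpha_j$ are then the interior angles, whose sum is $(n-2)\pi\neq n\pi$. This contradicts Lemma \ref{lemma-angles}.
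\end{proof}

\subsection{Three segments from one point.}

\begin{proof}[Proof of Theorem \ref{theorem1}(2)]
List the three segments counterclockwise as $I_1,I_2,I_3$ and put $I_0=I_3$. Then $\alpha_1+\alpha_2+\alpha_3=2\pi\ne3\pi$. This contradicts Lemma \ref{lemma-angles}.
\end{proof}

\subsection{The L-shape and the $\Pi$-shape.}
Lemma \ref{lemma-angles} also accounts for the two examples in \cite[\S4.4]{KL}. Three sides of a square form a chain with $n=2$ and angle sum $\pi$, so the $\Pi$-shape is not tight-frame spectral. If $I,J$ are the arms of the L-shape, the chain $I,J,I$ has angle sum $\frac\pi2+\frac{3\pi}2=2\pi$, as it must, since this shape is spectral.

\section{Non-spectrality of closed curves}\label{s:curves}

A {\bf closed piecewise $C^2$ curve} is a continuous periodic map $\gamma:\RR\to\RR^2$, parametrized by arc length and not doubling back, such that a period splits into finitely many closed intervals on each of which $\gamma$ is $C^2$. We will treat every point of $\gamma$ as a corner and replace the sum over corners by an integral against the curvature. As before, we first pass to a simple curve.

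\begin{lemma}\label{lemma-simple}
Every closed piecewise $C^2$ curve contains a simple one.
\end{lemma}

\begin{proof}
Suppose $\gamma$ is locally injective. By compactness, among the pairs $s<t$ with $\gamma(s)=\gamma(t)$ there is one with $t-s$ minimal. Then $\gamma|_{[s,t]}$ is a simple closed curve.

Otherwise there is a $t_0$ such that $\gamma$ is injective in no neighborhood of $t_0$. The one-sided tangents at $t_0$ are opposite, or else the component of $\gamma$ along their sum would be strictly increasing near $t_0$. So in suitable coordinates the two branches leaving $\gamma(t_0)$ are graphs of $C^2$ functions $h_1,h_2$ on an interval $[0,\delta]$. The closed set $Z=\{h_1=h_2\}$ contains $0$ and some $a>0$. It does not contain $[0,a]$, because $\gamma$ does not double back. Over the closure of a component of $[0,a]\setminus Z$, the two graphs form a simple closed curve.
\end{proof}

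We need the classical degree formula (see e.g.\ \cite[Chapter 5]{FG}). If $\Gamma$ is a Lipschitz map from a rectangle $R$ to $\RR^2$ and $\psi\in C_c^\infty(\RR^2)$, then
\begin{equation}\label{eq-degree}
\int_R(\psi\circ\Gamma)\,\det D\Gamma=\int_{\RR^2}\psi(x)\,W(x)\,dx,
\end{equation}
where $W(x)$, defined almost everywhere, is the winding number of $\Gamma|_{\partial R}$ about $x$. This is Stokes' theorem for the smooth $1$-form $\frac1{2\pi}\int\psi(x)\,d_y\arg(y-x)\,dx$, whose differential is $\psi(y)\,dy_1\wedge dy_2$.

The next lemma takes the place of the angle sum. It uses the chord map from Hopf's proof of the theorem of turning tangents \cite{Hopf}, and the circle case of Borsuk's theorem that odd maps have odd degree.

\begin{lemma}\label{lemma-chords}
Let $\gamma$ be a simple closed piecewise $C^2$ curve of length $L$, and let
$$
\varepsilon=\min\{|\gamma(t)-\gamma(s)|: L/4\le t-s\le L/2\}>0 .
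$$
There is an odd integer $k$ such that for every smooth $\psi$ supported in $B(0,\varepsilon)$,
\begin{equation}\label{eq-chords}
\int_0^L\int_s^{s+L/2}\psi(\gamma(t)-\gamma(s))\det(\gamma'(s),\gamma'(t))\,dt\,ds=k\int_{\RR^2}\psi .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq-degree} to $\Gamma(h,s)=\gamma(s+h)-\gamma(s)$ on $[0,L/2]\times[0,L]$, whose Jacobian is $\det(\gamma'(s),\gamma'(s+h))$. The side $h=0$ is mapped to a point, and the sides $s=0$ and $s=L$ cancel. So $W$ is the winding number of the loop $z(s)=\gamma(s+L/2)-\gamma(s)$, $0\le s\le L$. This loop avoids $B(0,\varepsilon)$, so $W$ equals a constant $k$ there. Since $z(s+L/2)=-z(s)$, the argument of $z$ changes by the same odd multiple of $\pi$ on $[0,L/2]$ and on $[L/2,L]$. Hence $k$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
By Lemma \ref{lemma-simple}, $K$ contains a simple closed piecewise $C^2$ curve $\gamma$. Take $L,\varepsilon,k$ from Lemma \ref{lemma-chords}, and let $\gamma'$ denote the right derivative. Since $\gamma'$ has bounded variation on a period, we can write
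$$
\gamma'(t)-\gamma'(s)=\int_{(s,t]}\bn(u)\,d\kappa(u),\qquad s<t,
$$
with $\bn$ and $\kappa$ periodic and $|\bn|=1$. Here the positive measure $\kappa$ is $|\gamma''(u)|\,du$ plus an atom at each jump of $\gamma'$. Therefore
$$
\det(\gamma'(s),\gamma'(t))=\int_{(s,t]}\det(\gamma'(s),\bn(u))\,d\kappa(u).
$$
Insert this in \eqref{eq-chords} with $\psi=\phi_\lambda$. We get an integral over $s<u\le t<s+L/2$ with $s\in[0,L)$. By periodicity we may require $u\in[0,L)$ instead of $s\in[0,L)$. The integrand vanishes when $L/4\le t-s\le L/2$, by the choice of $\varepsilon$. So for fixed $u$ we may integrate over the square $u-L/4<s<u\le t<u+L/4$. Thus
$$
k\,\ft\phi(\lambda)=\int_{[0,L)}b_u(\lambda)\,d\kappa(u),
$$
where
$$
b_u(\lambda)=\int_{u-L/4}^{u}\int_u^{u+L/4}\phi_\lambda(\gamma(t)-\gamma(s))\det(\gamma'(s),\bn(u))\,dt\,ds .
$$
This is the quantity $b(\lambda)$ of Lemma \ref{lemma-cross} when $f$ is the indicator of the arc $\gamma((u,u+L/4))$, and $g(\gamma(s))=\det(\gamma'(s),\bn(u))$ on the disjoint arc $\gamma((u-L/4,u))$, with $g=0$ elsewhere. Hence $\sum_\lambda|b_u(\lambda)|\le C$ and $\sum_\lambda b_u(\lambda)=0$ for every $u$. Fubini's theorem gives $\sum_{\lambda\in\Lambda}k\,\ft\phi(\lambda)=0$. As $k$ is odd, this contradicts \eqref{eq-positive}.
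\end{proof}

The proofs of both theorems assumed only that $\mu\ge c\,\sigma_K$, so Corollary \ref{corollary1} is proved as well.

\section{Discussion and open questions}\label{s:problems}

\subsection{Rougher curves.}
For a simple closed curve, the proof of Theorem \ref{theorem2} needs only that the unit tangent has bounded variation. It therefore applies to the boundary of every convex body in the plane. Lemma \ref{lemma-chords} holds for all rectifiable Jordan curves, but the last use of Fubini's theorem requires $\kappa$ to be finite on a period.

\begin{question}
Can a rectifiable Jordan curve in the plane be tight-frame spectral?
\end{question}

\subsection{Segments in space.}
Our argument, like that of \cite{KL}, is planar: the sectors attached to the corners have to fill a neighborhood of the origin. For non-coplanar segments they do not, and Wu \cite{Wu} has shown that two skew segments always form a spectral set.

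\begin{question}
Does the analogue of Theorem \ref{theorem1} hold for non-coplanar segments in $\RR^3$?
\end{question}

\end{document}
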